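\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\rr{{\mathbb R}}
\def\PP{{\mathcal P}}
\def\UU{{\mathcal U}}
\def\EE{{\mathcal E}}
\def\ep{\varepsilon}
\def\de{\delta}
\def\De{\Delta}
\def\la{\lambda}
\def\osc{\mathop{\rm osc}\nolimits}
\def\Ks{{\rm (K$^{\rm s}$)}}
\def\step#1{\medskip\noindent{\it #1}\ }


\begin{document}
\title{Subsets of curves and hypersurfaces\\ with the Kakeya property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set has the Kakeya property if it can reach some new position by a continuous rigid movement that touches an arbitrarily small measure. Cs\"ornyei, H\'era and Laczkovich proved that a closed connected plane set with this property lies on a line or a circle. We show that on analytic curves positive length can take the place of connectedness, and that this holds in every dimension: a connected analytic hypersurface contains a set of positive area with the Kakeya property if and only if it is tangent to the orbits of a one-parameter group of rigid motions. We also determine which closed subsets of finitely many analytic plane arcs have the property. A Cantor set of positive length on a circle can be taken to any position within a null set, while on any other ellipse it does not even have the Kakeya property.
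\end{abstract}

\section{Introduction and main results}\label{s1}

Besicovitch's solution \cite{B} of the Kakeya problem shows that turning a segment around requires no definite amount of area. Cs\"ornyei, H\'era and Laczkovich \cite{CHL} asked which other sets can be moved so cheaply. In their terminology, a set has the {\it Kakeya property} (K) if it can reach some new position while touching an arbitrarily small area, and the {\it strong Kakeya property} \Ks\ if it can reach every position in this way. They proved that the nontrivial connected components of a closed plane set with property (K) lie on parallel lines or on concentric circles. In the other direction, finite unions of parallel segments \cite{D} and circular arcs shorter than a half circle \cite{HL,CC} have property \Ks. For examples in space see \cite{Ko}.

The argument of \cite{CHL} is topological: a point that has passed from one side of a continuum to the other must have been hit. It says nothing about a Cantor set of positive length on an ellipse, since points may escape through the gaps. There is reason to expect that they do. Chang and Cs\"ornyei \cite{CC} showed that a rectifiable set can be moved within a null set if a suitable subset of length zero is deleted at each moment; see \cite{LWW} for higher dimensions. The deleted part depends on time, but on a line or a circle it can be held in place by sliding. Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt \cite{J} recently showed in this way that removing two antipodal points from a circle leaves a set with property \Ks. One may therefore ask whether every curve becomes movable once it is sufficiently perforated.

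We prove that this is not so. Unless an analytic curve is a line or a circle, no subset of positive length has property (K). The same rigidity holds for hypersurfaces in every dimension.

We turn to the precise statements. A {\it movement} of $\rr^n$ $(n\ge2)$ is a continuous family $(M_t)_{t\in[0,1]}$ of orientation preserving isometries, or {\it rigid motions}, with $M_0={\rm id}$. We put $W_M(A)=\bigcup_t M_t(A)$, and denote Lebesgue outer measure by $\la$. The set $A$ has property (K) if, for some rigid motion $\alpha\ne{\rm id}$, the infimum of $\la(W_M(A))$ over the movements with $M_1=\alpha$ is zero. It has property \Ks\ if this holds for every $\alpha$.

A {\it Killing field} is the velocity field of a one-parameter group of rigid motions. We call a point $z$ of a smooth hypersurface $S$ {\it asymmetric} if there is no nonzero Killing field whose component normal to $S$ vanishes to infinite order at $z$. In the following theorem $A$ is not assumed to be closed, or even measurable.

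\begin{theorem}\label{t1}
Let $S\subset\rr^n$ be a $C^\infty$ hypersurface, and let $A\subset\rr^n$ have property {\rm (K)}. Then the asymmetric points of $S$ belonging to $A$ form a set of $(n-1)$-dimensional measure zero. In particular, if $S$ is a plane curve, then the derivative of its curvature vanishes at almost every point of $A\cap S$.
\end{theorem}

\begin{theorem}\label{t2}
A connected real analytic hypersurface $S\subset\rr^n$ contains a set of positive $(n-1)$-dimensional measure with property {\rm (K)} if and only if some nonzero Killing field is everywhere tangent to $S$.
\end{theorem}

Thus in the plane $S$ must be part of a line or a circle. In $\rr^3$ it must be a piece of a cylinder, a surface of revolution or a helicoidal surface.

In the plane we also have a converse, which gives a complete classification for subsets of analytic curves. An {\it analytic arc} is a compact regular real analytic curve. It is {\it circular} if it lies on a line or a circle.

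\begin{theorem}\label{t3}
Let $A\subset\rr^2$ be closed. Suppose that $A$ is covered by finitely many analytic arcs, or that $A$ is totally disconnected and covered by countably many analytic arcs. Then $A$ has property {\rm (K)} if and only if
\begin{itemize}
\item[\rm (i)] $A$ meets every noncircular analytic arc in a set of length zero, and
\item[\rm (ii)] the nontrivial components of $A$ lie on parallel lines or on concentric circles.
\end{itemize}
If $A$ is totally disconnected and {\rm (i)} holds, then $A$ can be moved to every position within a set of measure zero.
\end{theorem}

For example, let $X\subset[0,2\pi]$ be a nowhere dense compact set of positive measure, and let $A_b=\{(\cos t,b\sin t)\colon t\in X\}$, where $b>0$. Then $A_1$ can be moved anywhere within a null set, but $A_b$ does not have property (K) for any $b\ne1$. Theorem \ref{t2} also shows that, for a noncircular analytic curve, the part deleted in \cite{CC} cannot be chosen independently of time, even if it is allowed to take up nearly the whole length.

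\begin{remark}
{\rm For plane curves our proof uses four derivatives. It does not cover general rectifiable sets. Nor does it imply the theorem of \cite{CHL} on arbitrary closed sets, which we use for the necessity of (ii).}
\end{remark}

The idea of the proof of Theorem \ref{t1} is as follows. An asymmetric surface cannot slide far along itself while it stays in a long thin box. We show that if such a box is swept by the surface but hardly touched by $A$, then the same is true of another box which is much thinner and not much shorter. After many steps the possible sliding is too small to make use of the gaps of $A$, and we get a contradiction.

The new box is found by combining a tiling argument, based on the continuity of the movement, with Fourier decoupling. The Fourier estimate is of the local smoothing type introduced by Wolff \cite{W}, and our derivation follows \cite{PS,GGW}. Comparing coarse and fine averages along tubes and then rescaling is an idea from the high-low method \cite{GSW,CPZ}. The sufficiency part of Theorem \ref{t3} is a short deduction from \cite{CC}, using sliding as in \cite{J} and Baire category as in \cite{CC,LM}.

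\section{Some auxiliary results and the proof of Theorems \ref{t1}--\ref{t3}}\label{s2}

Fix an integer $k\ge2$. Let $\PP$ be the space of real polynomials of degree at most $k$, with the norm $\|p\|=\max_{[0,1]}|p|$. The inequalities of Markov and Remez give, for $p\neq0$ and $t>0$,
\begin{equation}\label{MR}
\|p'\|\le 2k^2\|p\|,\qquad \la\{x\in[0,1]\colon |p(x)|\le t\|p\|\}\le Ct^{1/k}.
\end{equation}
Constants $C$ may change from line to line. They depend only on $k$, on the fixed exponents $\beta$ and $\ep$ and, in the proof of Theorem \ref{t1}, on the surface. The mean of a function $f$ over a set $B$ is denoted by $f_B$.

Let $Q\subset\rr^{n-1}$ be a product of intervals, $q$ a continuous function on $Q$, and $h>0$. The {\it box} with base $Q$ and height $h$ is
$$B(Q,q,h)=\{(\xi,y)\colon \xi\in Q,\ q(\xi)\le y<q(\xi)+h\}.$$
A {\it path} is a continuous map $t\mapsto F_t$ from a compact interval into $C(Q)$. It {\it crosses the box with margin} $\mu\in[0,1]$ if there is a time interval $J$ such that, on $Q$,
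\begin{itemize}
\item $|F_t-q|\le(10-\mu)h$ for every $t\in J$;
\item $F_t\le q-(1+\mu)h$ at one endpoint of $J$, and $F_t\ge q+(2+\mu)h$ at the other.
\end{itemize}
If no margin is mentioned, it is $0$. We often use the following criterion.

\begin{itemize}
\item[$(*)$] Suppose that $\osc_Q(F_t-q)\le h$ during some time interval, and that for some $\xi\in Q$ the values $F_t(\xi)$ during this interval cover $[q(\xi)-3h,q(\xi)+4h]$. Then the path crosses $B(Q,q,h)$ with margin $1$.
\end{itemize}
Indeed, take a subinterval during which $F_t(\xi)$ runs from one end of this range to the other without leaving it.

A {\it polynomial box} is a plane box $B(Q,q,h)$ where $q\in\PP$ and $Q\subset[0,1]$ is a dyadic interval. Its {\it length} is the length of $Q$. We write $U=B([0,1],0,1)$ for the unit square.

\begin{lemma}\label{tile}
Let $0<\ep<1$, let $N$ be a positive integer, and let $\tau\le1/(15N)$ be a power of $1/2$ that is small enough in terms of $k$. Let $(p_t)$ be a path in $\PP$ crossing $U$, with $\|p_t\|\le10$ for all $t$. Suppose that the path is covered by finitely many closed balls $D\subset\PP$ whose radii satisfy
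$$r_D\ge\tau^N\qquad\text{and}\qquad\sum_D r_D^{1+\ep}\le\tau^{-5}.$$
Then there are nonoverlapping polynomial boxes in $U$, each crossed with margin $1$, which cover $U$ apart from an area of $CN\tau$ and have the following properties.
\begin{itemize}
\item[\rm (i)] The height $h$ of each box is a power of $\tau$ with $\tau\min(1,\min_D r_D)\le h\le\tau$, and its length is at least $\tau^{10k}h^{k\ep}$.
\item[\rm (ii)] For every $r>0$, the boxes of height at least $r$ have total area at most $6\sum_{r_D\ge r}r_D$.
\end{itemize}
\end{lemma}

Lemma \ref{tile} is used in the proof of the next lemma, which is our main tool. Note that its bounds do not depend on the path.

\begin{lemma}\label{main}
For every $0<\beta<1$ there is a $c>0$ such that the following holds for all large integers $L$, with $\de=2^{-L}$. Let a path in $\PP$ cross $U$, and let $f\colon\rr^2\to[0,1]$ be measurable. Then the path crosses, with margin $1$, a polynomial box $B$ of length at least $\de^\beta$ and of height between $\de^2$ and $\de$ such that
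$$f_B\le f_U+4L^{-c}.$$
\end{lemma}

Lemmas \ref{tile} and \ref{main} are proved in Sections \ref{s3} and \ref{s4}.

For the converse direction we give the movements of the plane with a fixed final position the uniform metric. They form a complete metric space. If $X$ is compact, then $\{M\colon\la(W_M(X))<\ep\}$ is open, because $W_M(X)$ is compact.

\begin{lemma}\label{dense}
Let $X\subset\rr^2$ be compact, and either of length zero or a nowhere dense subset of a line or a circle. Then $\la(W_M(X))=0$ for a residual set of movements $M$ with any given final position.
\end{lemma}

\noindent{\bf Proof.}
It is enough to approximate a given movement $M$ by movements that touch a small area. If $X$ has length zero, any Lipschitz approximation will do, since $X\times[0,1]$ has two-dimensional measure zero.

Otherwise let $\sigma_s$ denote sliding by $s$ along the line or circle, and fix $\eta>0$. Let $\Gamma$ be the circle, or a segment containing $\sigma_s(X)$ for all $|s|\le\eta$. By an {\it $\ep$-gap} we mean a subsegment of $\Gamma$, or a pair of antipodal arcs, of length at most $\ep$. Since $X$ is nowhere dense, every point of $\Gamma$ (or antipodal pair) has a neighbourhood that misses $\sigma_s(X)$ for some $|s|<\eta$. By compactness, if $\ep$ is small, then every $\ep$-gap misses such a set $\sigma_s(X)$.

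We now use the following theorem of Chang and Cs\"ornyei \cite[Theorem 5.1 and Remark 5.11]{CC}; see \cite[Corollaries 2.5 and 2.6]{J} for this form, which we apply to the short pieces of a polygonal approximation of $M$. {\it There are a movement $M'$ within $\ep$ of $M$ with $M'_1=M_1$, a finite partition of $[0,1]$ into intervals $J_i$, and $\ep$-gaps $Y_i$ such that $\bigcup_i\bigcup_{t\in J_i}M'_t(\Gamma\setminus Y_i)$ has area less than $\ep$.}

Choose $|s_i|<\eta$ with $\sigma_{s_i}(X)\cap Y_i=\emptyset$, and use $M'_t\circ\sigma_{s_i}$ during $J_i$. At the endpoints of the intervals $J_i$ insert short pauses in which $s$ is changed, starting and finishing with $s=0$. These slides touch a null set. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{t1}} (subject to Lemma \ref{main}).
Suppose that the asymmetric points in $A$ have positive outer measure. Then there is an asymmetric point $z$ such that $A\cap S$ has positive outer measure in every neighbourhood of $z$. Let $\alpha\ne{\rm id}$ be arbitrary. We show that $\la(W_M(A))$ has a positive lower bound over all $M$ with $M_1=\alpha$.

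\step{Step 1. Coordinates.}
Near $z=0$ write $S$ as a graph $y=F_0(\xi)$, where $\xi=(x,w)\in\rr\times\rr^{n-2}$. If $n=2$, the variable $w$ is absent. For a rigid motion $g$ close to the identity, $g(S)$ is locally the graph of a function $F_g$. The point of this graph over $\xi$ is the image of the point of $S$ over some $b_g(\xi)$. Both $F_g(\xi)$ and $b_g(\xi)$ are smooth in $(g,\xi)$.

The differential of $g\mapsto F_g$ at the identity sends a Killing field to its normal component times $\sqrt{1+|\nabla F_0|^2}$. By asymmetry, taking the Taylor series at $0$ identifies the Killing fields with a finite dimensional space $V$ of power series.

There is a polynomial curve $w=\psi(x)$ through $0$ such that restriction to it is injective on $V$. To see this, choose $\psi$ so that the kernel $V_0$ has the least possible dimension. For some $i\ge1$, the space $V_0$ is also the kernel of the restriction modulo $x^i$. If $0\ne\phi\in V_0$, then the series $\phi(x,\psi(x)+x^iv)$ is nonzero for some $v\in\rr^{n-2}$, because the substitution $w=x^iv$ takes distinct monomials to distinct monomials. The curve $\psi(x)+x^iv$ would then have a smaller kernel.

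Replace $w$ by $w-\psi(x)$, which preserves volume. Now for some $k\ge2$ the map $g\mapsto(\partial_x^jF_g(0))_{0\le j\le k}$ has injective differential at the identity. Hence, for $g,g'$ in a small coordinate neighbourhood $\UU$ of the identity and for $\xi$ near $0$,
$$|g-g'|\le C\sum_{j=0}^k|\partial_x^j(F_g-F_{g'})(\xi)|,\qquad
\|F_g-F_{g'}\|_{C^{k+1}}+\|b_g-b_{g'}\|_{C^1}\le C|g-g'|.$$

An {\it $\ell$-base} is a set $Q\times R$ near $0$, where $Q$ is an interval of length $\ell$ and $R\subset\rr^{n-2}$ is a cube of side $\ell^{k+1}$. Let $\phi=F_g-F_{g'}$, and let $\pi$ be its Taylor polynomial of degree $k$ in the variable $x$ alone, taken at a fixed corner of the base. On the base we have $|\phi-\pi|\le C\ell^{k+1}|g-g'|$ and $\max|\pi|\ge\ell^k|g-g'|/C$. So, for small $\ell$, and with maxima taken over the base,
\begin{equation}\label{rigid}
|g-g'|\le C\ell^{-k}\max|\phi|,\qquad \max|\phi-\pi|\le C\ell\max|\phi|.
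\end{equation}

\step{Step 2. A density estimate.}
Let $M$ be a movement with $M_t\in\UU$ for $t\le t_1$, and consider only these times. Write $F_t$ and $b_t$ for $F_{M_t}$ and $b_{M_t}$. Let $O$ be an open set containing $W_M(A)$. Let $E$ be the set of those $\xi$ near $0$ for which the point of $S$ over $\xi$ remains in $O$ up to time $t_1$. Then $E$ is open, and it contains the set $E_A$ of the parameters of the points of $A\cap S$ near $0$. Fix a compact set $E_0\subset E$.

A box $B=B(Q\times R,q,h)$ over an $\ell$-base is called {\it good}, with reference time $t_0$, if
\begin{itemize}
\item $h\le\ell^{2k+3}$, and the path $(F_t)$ crosses $B$ with margin $1/2$;
\item $q-F_{t_0}$ is a polynomial in $x$ of degree at most $k$, and $|q-F_{t_0}|\le10h$ on the base.
\end{itemize}
Let $e(B)$ be the proportion of the base on which $b_{t_0}\in E_0$, and let $o(B)$ be the proportion of $B$ covered by $O$. We claim that for every good box with small $\ell$,
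\begin{equation}\label{density}
o(B)\ge e(B)-C(\log 1/\ell)^{-c},
\end{equation}
where $c$ is given by Lemma \ref{main} for $\beta=1/(2k+3)$. The constant $C$ and the required smallness of $\ell$ do not depend on $M$, $O$ or $E_0$.

Let $J$ be the time interval of the crossing. For $t\in J$ we have $|F_t-F_{t_0}|\le20h$ on the base. By \eqref{rigid},
\begin{equation}\label{slide}
|M_t-M_{t_0}|\le C\ell^{k+3}\qquad(t\in J),
\end{equation}
and there is a path of polynomials $p_t(x)$ with $|F_t-q-hp_t|\le C\ell h$ on the base. After rescaling $Q$ to $[0,1]$, this path crosses $U$.

Let $L$ be the largest multiple of $2k+3$ with $\de=2^{-L}\ge\ell^{1/4}$. Apply Lemma \ref{main} to the function $f(x,y)$ defined as the mean over $w\in R$ of
$$\tfrac12\Big(1_O\big(x,w,q(x,w)+hy\big)+1-1_{E_0}\big(b_{t_0}(x,w)\big)\Big).$$
Note that $2f_U=1+o(B)-e(B)$. We obtain an interval $Q'\subset Q$, a polynomial $\pi$, and a box $B(Q'\times R,q+h\pi,h')$ with $\de^2h\le h'\le\de h$. The path $(q+hp_t)$ crosses this box with margin $1$ during some interval $J'\subset J$. On this box the quantity $o-e$, computed with the reference time $t_0$, is at most $o(B)-e(B)+8L^{-c}$. Cut its base into $\ell'$-bases, where $\ell'=\de^\beta\ell$, and keep a piece on which this inequality still holds.

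Now choose $t_0'\in J'$, and replace the lower boundary $q+h\pi$ by $F_{t_0'}+h(\pi-p_{t_0'})$. It moves by at most $C\ell h\le C\ell^{1/2}h'$. Also $h'\le\de\ell^{2k+3}=(\ell')^{2k+3}$. So the resulting box $B'$ is good, with reference time $t_0'$.

Moving the boundary changes $o$ by at most $C\ell^{1/2}$. Changing the reference time changes $e$ by at most $C\ell$. Indeed, by \eqref{slide} the map $b_{t_0}^{-1}\circ b_{t_0'}$ is within $C\ell^{k+3}$ of the identity in $C^1$, while all sides of the new base are at least $\ell^{k+2}$. Therefore
$$o(B')-e(B')\le o(B)-e(B)+C(\log1/\ell)^{-c}.$$

Repeat this step. Since $\ell'\le C\ell^{1+\beta/4}$, the numbers $\log1/\ell$ grow geometrically, and the errors add up to at most $C(\log1/\ell)^{-c}$. Eventually the bound in \eqref{slide} is so small that $b_{t_0}(\xi)\in E_0$ implies $b_t(\xi)\in E$ for every $t\in J$. Each point of the box over such a $\xi$ lies on the graph of some $F_t$ with $t\in J$, and hence belongs to $O$. So $o-e\ge0$ for this box, which proves \eqref{density}.

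\step{Step 3. The first box.}
Let $c_1$ be the reciprocal of a large integer, depending only on $k$. By the Lebesgue density theorem and averaging, for every small $\ell$ there is an $\ell$-base $Q\times R$ in which $E_A$ has relative outer measure greater than $1-c_1/2$. Fix such a base with $\ell$ small, and put $h=(c_1\ell)^{2k+3}/10$.

Let $M$ be any movement with $M_1=\alpha$. As long as $M_t\in\UU$ and $|F_t-F_0|\le10h$ on the base, \eqref{rigid} keeps $M_t$ within $C\ell^{k+3}$ of the identity. For small $\ell$ this ball lies in the interior of $\UU$ and does not contain $\alpha$. Hence there is a first time $t_1$ at which $\max|F_t-F_0|=10h$, and $M_t\in\UU$ up to this time.

Let $Q'\subset Q$ be an interval of length $c_1\ell$ such that this maximum is attained in $Q'\times R$. By \eqref{MR} and \eqref{rigid}, if $c_1$ and $\ell$ are small, then $\osc_{Q'\times R}(F_t-F_0)\le h$ for $t\le t_1$. In particular, $|F_{t_1}-F_0|\ge9h$ on $Q'\times R$. Choose a $c_1\ell$-base $Q'\times R'\subset Q'\times R$ in which $E_A$ has relative outer measure at least $1/2$.

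By $(*)$, the box $B$ over this base with height $h$ and lower boundary $F_0+3h$ or $F_0-4h$, according to the sign of $F_{t_1}-F_0$, is good with reference time $0$. For any open $O\supset W_M(A)$ we can choose $E_0$ so that $e(B)\ge1/3$. Then \eqref{density} gives $\la(O)\ge\la(B)/4$. Since $\la(B)$ does not depend on $M$, the set $A$ does not have property (K).

Finally, let $n=2$ and $F_0(0)=F_0'(0)=0$. The space $V$ is spanned by the series of $1$, $F_0'$ and $x+F_0F_0'$. Their $2$-jets are independent if $F_0'''(0)\ne0$, and $F_0'''(0)$ is the derivative of the curvature. So every point at which this derivative is nonzero is asymmetric. \hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{t2}.}
If $S$ contains such a set, then by Theorem \ref{t1} some point of $S$ is not asymmetric. The normal component of the corresponding Killing field is analytic, so it vanishes on all of $S$. Conversely, the flow of a Killing field tangent to $S$ keeps any compact subset of $S$ inside the null set $S$ for a short time. \hfill$\square$

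\medskip\noindent{\bf Proof of Theorem \ref{t3}.}
On a noncircular analytic arc the derivative of the curvature has finitely many zeros, so (i) is necessary by Theorem \ref{t1}. Condition (ii) is necessary by \cite[Theorem 1.1]{CHL}.

Suppose that (i) and (ii) hold, and let the arcs $\gamma_i$ cover $A$. Let $A'$ be the union of those sets $A\cap\gamma_i$ that contain a subarc of $\gamma_i$. By (i), Lemma \ref{dense} applies to each of the other sets $A\cap\gamma_i$. Hence their union touches a null set under a residual set of movements with any given final position. If $A$ is totally disconnected, then $A'=\emptyset$ and we are done.

In the remaining case $A'$ is a compact subset of finitely many parallel lines or concentric circles. Some nontrivial translation or rotation $\alpha$ can therefore be performed so that $A'$ touches a null set. For each $\ep>0$, the movements with $M_1=\alpha$ and $\la(W_M(A'))<\ep$ form a nonempty open set. This set meets the residual set above, so $A$ has property (K). \hfill$\square$

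\section{Proof of Lemma \ref{tile}}\label{s3}

We may assume that every ball $D$ meets the path. Let $q_D$ be its centre, and put
$$T(D)=\{(x,y)\colon 0\le x\le1,\ |y-q_D(x)|\le3r_D\}.$$
We subdivide $U$ repeatedly. At each step we make the boxes thinner, and we shorten a box only if we cannot find a suitable part of the path, of small diameter, that crosses it.

\step{Cells.}
Let $1\le a\le\nu\le N$, and put $h=\tau^\nu$ and $\rho=\tau^{\nu-a}$. A {\it cell of generation $\nu$ and lag $a$} is a polynomial box $\De=B(Q,q,h)\subset U$ of length $\tau^{a+3}$, together with a polynomial $p_*$ and a time interval $J$, such that
\begin{itemize}
\item $q-p_*$ is constant, and $\|p_t-p_*\|\le10\rho$ for $t\in J$;
\item for every $x\in Q$, the values $p_t(x)$ $(t\in J)$ cover $[q(x)-3h,q(x)+4h]$.
\end{itemize}
The {\it zone} $Z(\De)$ is the closed ball in $\PP$ with centre $p_*$ and radius $(12-a/N)\rho$. By \eqref{MR},
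\begin{equation}\label{tilt}
\osc_Q(p-q)\le24k^2\tau^3h\le\tau^2h\qquad(p\in Z(\De)).
\end{equation}
In particular, by $(*)$, every cell is crossed with margin $1$. We begin by cutting $U$ into $\tau^4\times\tau$ rectangles. These are cells with $\nu=a=1$, $p_*=0$, and $J$ the whole time interval.

We say that a ball $D$ {\it stops} $\De$ if $r_D\ge h$, $D$ meets $Z(\De)$, and the graph of $q_D$ comes within vertical distance $r_D$ of $\De$. In this case $\osc_Q(q_D-q)\le r_D$ by \eqref{MR} and \eqref{tilt}, so $\De\subset T(D)$. Every cell with $h\le\min r_D$ is stopped, since the graph of some $p_t$ with $t\in J$ meets it. Stopped cells are not subdivided further.

\step{Subdivision.}
Suppose that $\De$ is not stopped. Let $\eta=\tau h$, and let $x_0$ be the left endpoint of $Q$. Call a time interval $J'$ {\it admissible} if the set $\{p_t\colon t\in J'\}$ has diameter at most $\tau\rho$ and its $12\tau\rho$-neighbourhood lies in $Z(\De)$. If, in addition, the interval $\{p_t(x_0)\colon t\in J'\}$ has length at least $3h$, then we call this interval a {\it sweep}.

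Fill the vertical section of $\De$ over $x_0$ with consecutive slots of length $(1+2\tau)\eta$, leaving a remainder shorter than $2\eta$. For each slot let $I$ be its middle part of length $\eta$, and let $I^*$ be the $10\eta$-neighbourhood of $I$. There are three cases.

(a) {\it $I^*$ is contained in a sweep}, given by $J'$. Let $p_*'=p_t$ for some $t\in J'$. Take the box over $Q$ whose section over $x_0$ is $I$ and whose lower boundary is $p_*'$ plus a constant. By \eqref{tilt}, it stays in the strip obtained by moving the slot along the graph of $q$. By \eqref{MR}, $\osc_Q(p_t-p_*')\le\eta$ for $t\in J'$. So this box, with $p_*'$ and $J'$, is a cell of generation $\nu+1$ and lag $a$.

(b) {\it $I^*$ meets no sweep.} Take the box over $Q$ whose section over $x_0$ is $I$ and whose lower boundary is $q$ plus a constant. Cut its base into $1/\tau$ equal parts. With the old $p_*$ and $J$, these are cells of generation $\nu+1$ and lag $a+1$.

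(c) Otherwise we discard the slot.

Only a bounded number of slots are discarded. Indeed, suppose that $I_1<I_2<I_3$ belong to discarded slots and are more than $20\eta$ apart. A sweep meeting $I_2^*$ extends by at least $3h/2$ upwards or downwards from a point of $I_2^*$. It therefore contains $I_3^*$ or $I_1^*$, a contradiction.

Thus the new cells are nonoverlapping and cover all but a proportion $C\tau$ of $\De$. Their zones are contained in $Z(\De)$. The process ends by generation $N$, and the stopped cells cover $U$ apart from an area of $CN\tau$. They satisfy the height bounds in (i). They also satisfy (ii), since $\la(T(D))=6r_D$. It remains to show that few of them are too short.

\step{Cells with a large lag.}
For each ball $D$ and each $1\le i\le N$, fix a time interval $J(D,i)$ such that the corresponding part of the path meets $D$ and has diameter exactly $\tau^i$. This is possible because the path is continuous and has diameter at least $3$. Let $u_{D,i}$ be a difference of two polynomials of this part with $\|u_{D,i}\|=\tau^i$.

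Let $\De_0$ be a cell of lag $a\ge3$ stopped by $D$. Let $\De'$ be its earliest ancestor of lag $a-1$, and let $\De$ be the parent of $\De'$. We use the notation $Q,x_0,h,\rho,\eta$ for $\De$, so that $h=\tau^{a-2}\rho$. The cell $\De'$ was created in case (b), from some interval $I$.

The ball $D$ meets $Z(\De')$, and the graph of $q_D$ comes within $r_D$ of $\De'$. Since $\De'$ was not stopped, we must have $r_D<\eta\le\tau\rho$.

Define $i$ by $\tau^i=\tau\rho$. The $12\tau\rho$-neighbourhood of $\{p_t\colon t\in J(D,i)\}$ lies within distance $2r_D+13\tau\rho\le\rho/N$ of $Z(\De')$. The zone $Z(\De)$ is concentric with $Z(\De')$, and its radius is larger by $\rho/N$. Hence $J(D,i)$ is admissible for $\De$.

Take $t\in J(D,i)$ with $p_t\in D$. The graph of $p_t$ comes within $2\eta$ of $\De'$, so $p_t(x_0)\in I^*$ by \eqref{tilt}. As we are in case (b), $J(D,i)$ does not give a sweep. Thus $|u_{D,i}(x_0)|<3h$, and \eqref{MR} gives
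$$|u_{D,i}(x)|\le4h=4\tau^{a-3}\|u_{D,i}\|\qquad(x\in Q).$$
Consequently $\De_0$ is contained in
$$\{(x,y)\in T(D)\colon|u_{D,i}(x)|\le4\tau^{a-3}\|u_{D,i}\|\}.$$
This set depends only on $D$, $i$ and $a$, and by \eqref{MR} its area is at most $Cr_D\tau^{(a-3)/k}$.

Discard $\De_0$ if $\tau^{(a-3)/k}\le\tau^7r_D^\ep$. Summing over $a$, $i$ and $D$, we see that the area discarded is at most $CN\tau^7\sum_Dr_D^{1+\ep}\le CN\tau^2$.

A remaining cell of height $h_0$ and lag $a\ge3$ has $r_D\ge h_0$, so its length is $\tau^{a+3}\ge\tau^{7k+6}h_0^{k\ep}\ge\tau^{10k}h_0^{k\ep}$. The same bound is clear for $a\le2$. \hfill$\square$

\section{Proof of Lemma \ref{main}}\label{s4}

We use the decoupling theorem for the cone over the moment curve, in the following form.

\medskip\noindent
{\it Let $d\ge2$, $\sigma\ge d(d+1)$ and $\ep>0$. Divide $[0,1]$ into intervals $I$ of length $r$. Suppose that the Fourier transform of $G_I\in L^\sigma(\rr^{d+1})$ is supported in the $Cr^d$-neighbourhood of $\{\eta(1,x,\ldots,x^d)\colon x\in I,\ 1/2\le|\eta|\le2\}$. Then}
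\begin{equation}\label{dec}
\Big\|\sum_IG_I\Big\|_\sigma^\sigma\le C\,r^{1-\sigma+d(d+1)/2-\ep}\sum_I\|G_I\|_\sigma^\sigma .
\end{equation}
For $d=2$ this is due to Bourgain and Demeter \cite{BD}. In general it follows from the theorem of Bourgain, Demeter and Guth \cite{BDG} by the argument of \cite{PS}; see \cite[Theorem 4.4]{BGHS} and \cite[Claim 3.1]{GGW}. By Fubini's theorem, it remains true if the functions depend on further variables whose frequencies are unrestricted.

For a function $g$ on $[0,1]\times\rr$ and $p\in\PP$, put $Tg(p)=\int_0^1g(x,p(x))\,dx$.

\begin{lemma}\label{smooth}
Let $\sigma=k(k+1)$, $\ep>0$ and $R\ge1$. Let $g\in L^2\cap L^\infty$, and suppose that its Fourier transform in $y$ is supported in $R/2\le|\eta|\le2R$. Then
$$\int_{\|p\|\le11}|Tg(p)|^\sigma\,dp\le CR^{\ep-k}\|g\|_\infty^{\sigma-2}\|g\|_2^2.$$
\end{lemma}

\noindent{\bf Proof.}
Use the coefficients $c_0,\ldots,c_k$ of $p$ as coordinates. Let $\omega$ be a Schwartz function with compact Fourier support and $|\omega|\ge1$ for $\|p\|\le11$. For an interval $I$ put $G_I=\omega\,T(g1_{x\in I})$. After division by $R$, the frequencies of $G_I$ lie within $C/R$ of the part of the cone belonging to $I$, with $d=k$. All lengths below are rounded to powers of $2$.

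First apply \eqref{dec} with $d=k$ and $r=R^{-1/k}$. Then, for $d=k-1,\ldots,2$, consider an interval $[x_1,x_1+r_0]$ with $r_0=R^{-1/(d+1)}$. Apply the linear map that takes $(x^j)_{j\le k}$ to $((x-x_1)^j)_{j\le k}$, ignore the coordinates with $j>d$, and divide the $j$th coordinate by $r_0^j$. The frequencies now lie within $CR^{-1/(d+1)}$ of the cone in $\rr^{d+1}$. So \eqref{dec} applies with $r=R^{-1/(d(d+1))}$, and it gives intervals of length $R^{-1/d}$.

We end with intervals of length $R^{-1/2}$. The product of the factors is
$$CR^\ep\, R^{(\sigma-1)/2}\,R^{-(k+1)/2}\,R^{-(k-2)/2}=CR^{\ep+\sigma/2-k}.$$
For these intervals $\|G_I\|_\infty\le CR^{-1/2}\|g\|_\infty$. For fixed $c_2,\ldots,c_k$, Plancherel's theorem and the substitution $(\eta,x)\mapsto(\eta,\eta x)$ give
$$\iint|T(g1_{x\in I})|^2\,dc_0\,dc_1=\int_I\int\frac{|\hat g(x,\eta)|^2}{|\eta|}\,d\eta\,dx\le\frac2R\|g1_{x\in I}\|_2^2 .$$
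Hence $\sum_I\|G_I\|_\sigma^\sigma\le CR^{-\sigma/2}\|g\|_\infty^{\sigma-2}\|g\|_2^2$, and the lemma follows. \hfill$\square$

\medskip
We now prove Lemma \ref{main}. Put
$$K=\lceil200k/\beta\rceil,\qquad\ep=\frac1{100k^2K},\qquad c=\frac1{10(k+1)^2},\qquad\theta=L^{-c},$$
$$m=\lceil10k^2\log_2L\rceil,\qquad\tau=2^{-m},\qquad s=Km+2,\qquad N=2L.$$
Throughout, $L$ is large. We may assume that $\|p_t\|\le10$ for all $t$, and that $f$ vanishes outside $[0,1]\times[-20,20]$. Suppose that the lemma is false, so that
\begin{itemize}
\item[(H)] $f_B>f_U+4\theta$ for every polynomial box $B$ of length at least $\de^\beta$ and height in $[\de^2,\de]$ that is crossed with margin $1$.
\end{itemize}
We shall cover almost all of $U$ by nonoverlapping boxes with $f_B>f_U+\theta$, which is impossible.

Let $\tilde f(x,y)$ be the mean of $f(x,\cdot)$ over $[y,y+\de^{3/2}]$. Fix a real Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $[-2,2]$. Let $P_{\le j}$ denote convolution in $y$ with $2^j\chi(2^jy)$, and put $P_j=P_{\le j}-P_{\le j-1}$. Fix also a smooth function $0\le\zeta\le1$ that is supported in $[-12,12]$ and equals $1$ on $[-11,11]$.

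Call a polynomial box $B=B([x_0,x_0+\ell],q,h)$ {\it active} if it is crossed by the path, $h$ is a power of $1/2$, and
$$h>\de,\qquad\ell\ge\de^{\beta/2},\qquad f_B\le f_U+\theta.$$
In particular, $U$ is active. For an active box, the map
$$\Phi(x,y)=\big(x_0+\ell x,\ q(x_0+\ell x)+hy\big)$$
takes $U$ onto $B$. It preserves graphs of polynomials, crossings, and ratios of areas. In the new coordinates, the part of the path that crosses $B$ becomes a path $\Gamma$ in the ball $\|p\|\le10$, crossing $U$. We put $\de_B=\de^{3/2}/h$ and
$$F=\tilde f\circ\Phi,\qquad u(x,y)=\zeta(y)\big(F(x,y)-P_{\le-s}F(x,0)\big),\qquad\EE(B)=\|P_{\le s}u\|_2^2,$$
where $x\in[0,1]$. Then $\de^{3/2}\le\de_B\le\de^{1/2}$. The function $u$ is bounded, and it is Lipschitz in $y$ with constant $C/\de_B$.

\step{Step 1. Every $p\in\Gamma$ is within $\de_B/\tau$ of a polynomial $\bar p$ with $\|\bar p\|\le10$ and $TF(\bar p)\ge F_U+2\theta$.}

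Take a part of $\Gamma$ that contains $p$ and has diameter $\de_B/\tau$. Let $p_1,p_2$ be two of its points at this distance, and let $\bar p=(p_1+p_2)/2$. Cut $[0,1]$ into intervals $Q'$ of length $\tau^2$. By \eqref{MR} and $(*)$, the box $B(Q',\bar p,\de_B)$ is crossed with margin $1$ whenever $|p_1-p_2|\ge8\de_B$ somewhere on $Q'$. By \eqref{MR}, the other intervals $Q'$ have total length at most $C\tau^{1/k}$.

The images of the crossed boxes under $\Phi$ have height $\de^{3/2}$ and length at least $\de^\beta$, so (H) applies to them. Now $TF(\bar p)$ is the mean of $f\circ\Phi$ over $B([0,1],\bar p,\de_B)$. Hence $TF(\bar p)\ge f_U+4\theta-C\tau^{1/k}$. On the other hand, $F_U\le f_B+\de_B\le f_U+\theta+\de^{1/2}$.

\step{Step 2. The path $\Gamma$ can be covered by finitely many balls $D$ with $r_D\ge\de_B/\tau$ such that}
\begin{equation}\label{cover}
\sum_Dr_D^{1+\ep}\le\tau^{-5},\qquad\sum_{r_D\ge\tau^K}r_D\le L^{1/4}\EE(B).
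\end{equation}

Let $c_0>0$ be a small constant. If $\EE(B)\ge c_0\theta^2$, then a single ball of radius $10$ will do. So suppose that $\EE(B)<c_0\theta^2$, and let $j_*\le2L$ be the least integer with $2^{-j_*}\le\tau\de_B$. For $\bar p$ as in Step 1 we have
$$Tu(\bar p)-u_U=TF(\bar p)-F_U\ge2\theta.$$
We also have
$$|u_U|\le\EE(B)^{1/2}+C2^{-s},\qquad|TP_{\le0}u(\bar p)|\le C\EE(B)^{1/2},\qquad\|u-P_{\le j_*}u\|_\infty\le C\tau.$$
The first estimate holds because $P_{\le s}$ changes $1_{[0,1]}$ by $O(2^{-s})$ in $L^1$. The second follows from Bernstein's inequality in $y$, and the third from the Lipschitz bound on $u$. If $c_0$ is small, it follows that $\sum_{j=1}^{j_*}TP_ju(\bar p)\ge\theta$. Hence, for some $1\le j\le j_*$, the polynomial $\bar p$ belongs to
$$\Sigma_j=\{p\colon\|p\|\le10,\ TP_ju(p)\ge\theta/(2j^2)\}.$$

Take a maximal $2^{-j}$-separated subset of $\Sigma_j$, and let $N_j$ be its cardinality. The function $TP_ju$ is Lipschitz with constant $C2^j$. So it is at least $\theta/(4j^2)$ on $N_j$ disjoint balls of radius $2^{-j}\theta/(Cj^2)$. Since $\dim\PP=k+1$, Lemma \ref{smooth} gives
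\begin{equation}\label{count}
N_j\le C(j^2/\theta)^{(k+1)^2}\,2^{(1+\ep)j}\,\|P_ju\|_2^2.
\end{equation}
The balls of radius $r_j=2^{-j}+\de_B/\tau$ around the chosen points, for $1\le j\le j_*$, cover $\Gamma$. We have $r_j\le3\tau^{-2}2^{-j}$ and $\|P_ju\|_2\le C$, so
$$\sum_jN_jr_j^{1+\ep}\le CL^{1+3(k+1)^2}\tau^{-4}\le\tau^{-5}.$$
If $r_j\ge\tau^K$, then $j<s$ and $r_j\le2^{1-j}$. For such $j$ we have $P_ju=P_jP_{\le s}u$, so $\|P_ju\|_2^2\le C\EE(B)$. By \eqref{count}, the second sum in \eqref{cover} is at most
$$Cs^{2(k+1)^2+1}\theta^{-(k+1)^2}2^{\ep s}\EE(B)\le C(\log L)^CL^{1/5}\EE(B).$$
This proves \eqref{cover}.

\step{Step 3. A tree of boxes.}
Apply Lemma \ref{tile} to $\Gamma$ and the cover from Step 2. The images under $\Phi$ of the resulting boxes are called the {\it children} of $B$. They have height at least $\de^2$. A child is called {\it thick} if its height is at least $\tau^K$ times that of $B$. By Lemma \ref{tile}(ii) and \eqref{cover}, the thick children have total area at most $6L^{1/4}\EE(B)\la(B)$.

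Starting from $U$, keep replacing active boxes by their children. This ends after at most $L$ rounds. The final boxes are nonoverlapping, and they cover $U$ apart from an area of $CL^2\tau$.

Call a final box {\it short} if its length is less than $\de^{\beta/2}$. A final box $B$ that is not short satisfies $f_B>f_U+\theta$. This follows from (H) if its height is at most $\de$, and otherwise from the fact that it is not active. It remains to bound the area of the short boxes.

\step{Step 4. We have $\sum\EE(B)\la(B)\le Cs$, where $B$ runs over the active boxes of the tree.}

Put $g_\nu=(P_{\le\nu+2s}-P_{\le\nu-s})\tilde f$. Each frequency occurs in at most $Cs$ of these functions, so $\sum_\nu\|g_\nu\|_2^2\le Cs$. If $B$ has height $2^{-\nu}$, then
$$u=\zeta\cdot\big(P_{\le-s}F-P_{\le-s}F(x,0)\big)+\zeta\cdot(g_\nu\circ\Phi)+\zeta\cdot(F-P_{\le2s}F).$$
The first term has $L^2$ norm at most $C2^{-s}$, since $|\partial_yP_{\le-s}F|\le C2^{-s}$. In the third term, the second factor is bounded and has frequencies at least $2^{2s}$. Replacing $\zeta$ by $P_{\le2s-2}\zeta$ changes this term by at most $C2^{-s}$ in $L^2$, and the new product is annihilated by $P_{\le s}$. Therefore
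$$\EE(B)\le C\|\zeta\cdot(g_\nu\circ\Phi)\|_2^2+C2^{-2s}.$$
Define $e_\nu(x,y)=2^\nu\int_{|v|\le13\cdot2^{-\nu}}g_\nu(x,y+v)^2\,dv$. Then
$$\la(B)\,\|\zeta\cdot(g_\nu\circ\Phi)\|_2^2\le\int_Be_\nu,\qquad\int_{\rr^2}e_\nu=26\|g_\nu\|_2^2.$$
Boxes of the tree with the same height do not overlap. Summing first over the boxes of a given height and then over $0\le\nu<L$, we obtain the bound $Cs+CL2^{-2s}\le Cs$.

\step{Step 5. Conclusion.}
By Steps 3 and 4, the areas of all thick boxes in the tree add up to at most $CL^{1/4}s$.

Consider the chain of boxes leading from $U$ to a short box, and let $r$ be the number of its thick members. The last height is at least $\de^2$, so at most $2L/(Km)$ of the steps lead to a child that is not thick. By Lemma \ref{tile}(i), the length of the short box is at least
$$\tau^{10kr}\,\de^{20k/K}\,\de^{2k\ep}\ge\tau^{10kr}\de^{\beta/5}.$$
Since this length is less than $\de^{\beta/2}$, we get $r\ge\beta L/(40km)$. Thus every point of a short box lies in at least this many thick boxes. The short boxes therefore have total area at most $CL^{1/4}sm/L\le L^{-1/2}$.

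Integrating $f$ over the other final boxes, we find
$$f_U\ge(f_U+\theta)\big(1-L^{-1/2}-CL^2\tau\big).$$
This gives $\theta\le CL^{-1/2}$, which is false for large $L$, since $\theta=L^{-c}$ and $c<1/2$. \hfill$\square$

\end{document}
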